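# The Kupka–Smale theorem for network dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kupka–Smale theorem for coupled cell networks with arbitrary repetitions of cells and couplings. On a strongly connected network, a generic admissible vector field has only hyperbolic equilibria and periodic orbits, and each connecting orbit is transverse inside the smallest synchrony space containing it. For general networks we identify a combinatorial obstruction, a pair of *twin* components. When the node manifolds have dimension at least two, the theorem holds if and only if there are no twins. All results also hold within the much smaller class of pairwise coupled systems $\dot x_i=g(x_i)+\sum_j A_{ij}k(x_i,x_j)$, where $A$ is the adjacency matrix.

## 1. Introduction

In a network dynamical system each node responds only to its inputs, and nodes of the same type respond in the same way [3, 6]. DeVille and Lerman [3] showed that graph fibrations induce maps between such systems. In particular, surjective fibrations produce invariant synchrony spaces. The converse question is whether the wiring forces degeneracies that fibrations do not explain.

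For unconstrained vector fields, the basic nondegeneracy result is the Kupka–Smale theorem [11, 14]. It says that generically all equilibria and periodic orbits are hyperbolic and their stable and unstable manifolds are transverse. The following was known about its network analogue.

* Field [4] proved an equivariant version. It does not cover networks, because equivariant perturbations need not be admissible.
* Following work of Joly [8], Percie du Sert [13] proved it for strongly connected networks in which every node has its own, independently variable, equation. Such networks have no proper synchrony spaces.
* Josić and Török [10] observed that hyperbolicity fails when independent oscillating parts can be shifted in time against each other.
* Stewart [15, §1.6] suggested that hyperbolicity is generic apart from this obstruction, and left the question open. He proved the hyperbolicity statements needed for the rigidity conjectures of [5, 15] for synchrony patterns with at most two colours and for networks with at most three nodes.
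* Joly and Percie du Sert [9] proved that, for generic admissible fields, the synchrony pattern of every solution is balanced.

We settle the hyperbolicity question for all finite networks, and prove transversality whenever the obstruction is absent. Hyperbolicity holds in the whole phase space, including the directions that break synchrony.

The main difficulty is that a perturbation made at one node also acts at all synchronous and phase-shifted nodes, so the Poincaré map cannot be perturbed freely. We use a large perturbation instead. We construct a coupling $h$ that vanishes on a given periodic orbit and drives the phases of the nodes to consensus. The relevant multipliers of $f+sh$ tend to zero as $s\to+\infty$. Analyticity in $s$ then gives hyperbolicity for all small $s\ne0$.

The general scheme is that of Abraham and Robbin [1]. Proposition 4 extends the theorem of [9] to manifolds and to pairwise coupling, using Stewart's overdetermined equations [15]. Converting phase shifts into synchrony on copies of the network, and into a cyclic symmetry, follows [5, 16].

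## 2. Setting and results

### Networks

Fix finite sets of node labels and edge labels. Each node label $\nu$ comes with a connected smooth manifold $M_\nu$ of positive dimension, without boundary and not necessarily compact. Any two of these manifolds are equal or disjoint. Each edge label $\ell$ prescribes the manifolds $M_\ell$ of its target and $N_\ell$ of its source.

A *network* $G$ is a finite directed multigraph, loops allowed, with compatible labels. Write $M_c$ for the manifold of node $c$, and $\mathbb PG=\prod_cM_c$. Let $n_\ell(c,d)$ be the number of $\ell$-edges from $d$ to $c$, and let $n=\sum_\ell n_\ell$.

A node $d$ is *upstream* of $c$ if there is a directed path, possibly empty, from $d$ to $c$. A *component* is a strongly connected component.

The *input datum* of $c$ at $z\in\mathbb PG$ is
$$q_c(z)=(\nu,\ z_c,\ (\mu_\ell)_\ell).$$
Here $\nu$ is the label of $c$, and $\mu_\ell$ is the multiset of states at the sources of the $\ell$-edges into $c$. The *type* of $c$ is $(\nu,(|\mu_\ell|)_\ell)$. Fix a finite set of types, for instance those of a given network. All networks below have their types in this set.

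### Admissible vector fields

Throughout, $\mathcal F$ is either of the following spaces.

* $\mathcal F_{\rm all}$ consists of all maps $f$ assigning to each input datum $q=(\nu,u,(\mu_\ell))$ a vector $f(q)\in T_uM_\nu$, smoothly in $u$ and the input states.
* $\mathcal F_{\rm pair}$ consists of families of smooth vector fields $g_\nu$ on $M_\nu$ and smooth maps $k_\ell$ on $M_\ell\times N_\ell$ with $k_\ell(u,u')\in T_uM_\ell$. Such a family defines
$$f(q)=g_\nu(u)+\sum_\ell\sum_{u'\in\mu_\ell}k_\ell(u,u').$$

Each $f\in\mathcal F$ defines on every network the vector field $F_f(z)_c=f(q_c(z))$, with local flow $\Phi^f_t$. The space $\mathcal F_{\rm all}$ gives exactly the admissible fields of [6] and the groupoid-invariant fields of [3].

A label-preserving map of nodes $\pi:G\to B$ is a *fibration* if $\sum_{d\in\pi^{-1}(w)}n_\ell(c,d)=n_\ell(\pi c,w)$ for all $c,w,\ell$. The map $\mathbb P\pi:\mathbb PB\to\mathbb PG$, $(\mathbb P\pi z)_c=z_{\pi c}$, then sends solutions to solutions [3], since $q_c(\mathbb P\pi z)=q_{\pi c}(z)$.

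An equivalence relation $\bowtie$ on nodes is *balanced* if equivalent nodes have the same label and the same number of $\ell$-inputs from each class, for every $\ell$. The map to the quotient network is then a fibration, so the *synchrony space*
$$\Delta_\bowtie=\{z: z_a=z_b\text{ whenever }a\bowtie b\}$$
is invariant. A join of balanced relations is balanced. Hence each $z$ lies in a smallest synchrony space $\Delta(z)$.

### Genericity

With the compact-open $C^\infty$ topology, $\mathcal F$ is a separable Fréchet space. Let $\mathcal F_0$ be the subspace of compactly supported elements.

Call a set *thin* if it is covered by countably many closed sets $Z$, each with the following property: for some finite-dimensional $P\subset\mathcal F_0$, the set $Z$ meets every translate of $P$ in a Lebesgue null set. A property is *generic* if it holds outside a thin set.

Thin sets are meagre in both the compact-open and the Whitney $C^\infty$ topology. Their complements are also prevalent in the sense of [7].

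### Results

A *pacemaker* of a periodic solution $x$ is a component $S$ such that $x_S$ is nonconstant and all other nodes upstream of $S$ are constant. Every nonconstant periodic solution has one.

Two components $S_1,S_2$ are *twins* if neither is upstream of the other, and there is a balanced relation for which $S_1\cup S_2$ is a union of classes and some class meets both $S_1$ and $S_2$.

A *critical element* is an equilibrium or a periodic orbit. We call $F_f$ *Kupka–Smale relative to synchrony* if:

1. all critical elements are hyperbolic in $\mathbb PG$;
2. for all critical elements $\alpha,\beta$ and all $z\in W^u(\alpha)\cap W^s(\beta)$, the manifolds $W^u(\alpha)\cap\Delta(z)$ and $W^s(\beta)\cap\Delta(z)$ are transverse at $z$ in $\Delta(z)$.

The restriction to $\Delta(z)$ is necessary. Strongly connected networks can have robust heteroclinic cycles between equilibria [2], whereas the unstable dimension strictly drops along a connection between equilibria that is transverse in $\mathbb PG$.

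**Theorem A.** *For generic $f\in\mathcal F$, the following hold on every network.*

1. *Every equilibrium is hyperbolic.*
2. *A periodic orbit is hyperbolic if and only if it has exactly one pacemaker.*
3. *Any two pacemakers of a periodic orbit are twins.*

**Theorem B.** *For generic $f\in\mathcal F$, the field $F_f$ is Kupka–Smale relative to synchrony on every network without twins.*

*Conversely, suppose $G$ has twins whose nodes have dimension at least two. Then $F_f$ has a nonhyperbolic periodic orbit on $G$ for all $f$ in a nonempty open subset of $\mathcal F$.*

Strongly connected networks have no twins, and neither do feed-forward chains. A network with no nontrivial balanced relation has no twins and has $\Delta(z)=\mathbb PG$ for all $z$, so it satisfies the classical Kupka–Smale theorem verbatim. Thus every failure of the classical theorem on a network requires a nontrivial quotient fibration.

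Having a single source component is not sufficient: the fork $1\leftarrow0\to2$ with identical branches has twins. Some hypothesis on the manifolds is needed in the converse, since two uncoupled identical nodes on $\mathbb R$ have no periodic orbits.

## 3. Perturbation lemmas

There are countably many networks, and countable unions of thin sets are thin. In each genericity proof we may therefore fix the networks and any other finite combinatorial data. We always discard the thin sets found at earlier stages.

Let $X$ be a manifold. A map on an open subset of $\mathcal F\times X$ is *smooth* if all its iterated derivatives along $X$ and in directions from $\mathcal F_0$ exist and are jointly continuous. Flows are smooth in this sense. So are suitable parametrisations of the local stable and unstable manifolds of hyperbolic critical elements, by the stable manifold theorem with parameters (see [1, 12] for this standard theory).

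**Lemma 1.** *Let $\mathcal Z\subset\mathcal F\times X$. Suppose each point of $\mathcal Z$ has a neighbourhood $\mathcal U$ and a smooth $H:\mathcal U\to\mathbb R^k$ such that:*

* *at that point, $DH$ maps $\mathcal F_0\times TX$ onto $\mathbb R^k$;*
* *on $\mathcal Z\cap\mathcal U$, we have $H=0$ and $D_XH$ is not onto.*

*Then the projection of $\mathcal Z$ to $\mathcal F$ is thin.*

If $k>\dim X$, the condition on $D_XH$ is automatic.

*Proof.* Choose a finite-dimensional $P\subset\mathcal F_0$ such that $DH$ is onto on $P\times TX$ at the given point. Shrink $\mathcal U$ so that this holds throughout it. Take a neighbourhood $\mathcal V\times K\subset\mathcal U$ with $\mathcal V$ closed and $K$ compact.

The set of $f\in\mathcal V$ for which $H(f,\cdot)$ has a critical zero in $K$ is closed. For any $f$, the map $(p,z)\mapsto H(f+p,z)$ is a submersion where defined. Apply Sard's theorem to the projection of its zero set to $P$. It shows that our closed set meets $f+P$ in a null set. Countably many such neighbourhoods cover $\mathcal Z$. ∎

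**Lemma 2.** *Let $\mathcal Z\subset\mathcal F\times X$. Suppose that near each $(f_0,z_0)\in\mathcal Z$ there are smooth maps $H$ to $\mathbb R^{\dim X}$ and $R$ to $\mathbb R$, both vanishing on $\mathcal Z$, and an $h\in\mathcal F_0$, such that:*

* *$D_XH(f_0,z_0)$ is invertible;*
* *$H(f_0+sh,z_0)=0$ for small $s$;*
* *$s\mapsto R(f_0+sh,z_0)$ vanishes to finite order at $0$.*

*Then the projection of $\mathcal Z$ is thin.*

*Proof.* By the implicit function theorem, $\{H=0\}$ is locally the graph of a smooth map $z(f)$, with $z(f_0+sh)=z_0$. Put $r(f)=R(f,z(f))$. Some derivative $\partial_h^jr$ has no zero on a closed neighbourhood of $f_0$. By Rolle's theorem, the zero set of $r$ in that neighbourhood meets each line parallel to $h$ in a discrete set. Conclude by a countable cover. ∎

All our perturbations $h$ will be pairwise, with compactly supported terms. A formula for $g$ or $k$ without a subscript applies to all labels, and unspecified terms are zero. When $\mathcal F=\mathcal F_{\rm all}$, we obtain an element of $\mathcal F_0$ by multiplying $h$ by a symmetric cutoff, equal to $1$ near the compact set of input data under consideration.

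**Lemma 3.** *Let $q\ne q'$ be input data with the same node state $p$. There is a function $\lambda$ of input data, equal to $1$ near $q$ and $0$ near $q'$, such that*
$$h(\nu,u,\mu)=\lambda(\nu,u,\mu)\,V(u)$$
*is pairwise for every compactly supported vector field $V$.*

*Proof.* If the labels differ, take the indicator of the label of $q$. Otherwise some point $p'$ occurs among the $\ell$-inputs of $q$ and $q'$ with multiplicities $m\ne m'$, for some $\ell$. Let $\chi$ be a bump function equal to $1$ near $p'$ and $0$ near the other input states of $q$ and $q'$. Take
$$\lambda=\frac{\sum_{u'\in\mu_\ell}\chi(u')-m'}{m-m'}.\qquad∎$$

## 4. Rigidity of waveforms

The *waveform* of a node $c$ in a solution $x$ is the function $x_c$. The node is *resting* if $x_c$ is constant and *moving* otherwise. A solution is *synchrony-free* if distinct nodes have distinct waveforms. Write $\tau_\vartheta w=w(\cdot+\vartheta)$.

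Call a curve $z$ in $\mathbb PG$ *regular* if any two of its coordinates $z_a,z_b$ agree everywhere or nowhere, and each $z_a$ is constant or an immersion. The closed sets $\{z_a=z_b\}$ and $\{\dot z_a=0\}$ have nowhere dense boundaries. So every smooth curve is regular on some subinterval of any given interval.

**Proposition 4.** *Generically, the following hold for all solutions $x,y$, on any networks, defined on a common open interval $I$.*

(a) *If $x_a=y_b$ on a subinterval, then $x_a=y_b$ on $I$. Moreover $a$ and $b$ have the same label and, for each $\ell$, the same multiset of $\ell$-input waveforms.*

(b) *If $x_a$ is constant on a subinterval, then every node upstream of $a$ is constant on $I$.*

*Proof.* Consider a regular solution $x$ defined near $t=0$. Let $\bowtie$ be its pattern of equal coordinates and $C$ its set of constant nodes. We show that generically $C$ is upstream-closed and $\bowtie$ is balanced.

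Fix $\bowtie$, $C$, a node $a$, and a representative of each class. Define a vector field $Y_f$ on $\Delta_\bowtie$ as follows. On a class outside $C$ with representative $b$, it equals $F_f(z)_b$. On classes in $C$ it is zero. Then $x$ is an integral curve of $Y_f$.

In a chart, let $H(f,z)$ be the list of derivatives of orders $0,\dots,\dim\Delta_\bowtie$ of the first coordinate of $(F_f-Y_f)_a$ along the $Y_f$-trajectory starting at $z$. This map vanishes at $(f,x(0))$ for every regular solution with the given data.

If $Y_h=0$ near $x(0)$, then $\partial_hH$ is the corresponding jet of $F_h(x(t))_a$. Thus Lemma 1 excludes any configuration in which such perturbations make this jet arbitrary.

*Case 1: $a\in C$ has an $\ell$-input $d\notin C$.* Take $k_\ell(u,u')=\chi(u)\varphi(u')\partial_1$. Here $\chi=1$ near $x_a(0)$, and $\chi,\varphi$ are supported in small neighbourhoods of $x_a(0),x_d(0)$ respectively. Then $Y_h=0$ near $x(0)$. Also $F_h(x(t))_a$ is a fixed positive multiple of $\varphi(x_d(t))\partial_1$. Its jet is arbitrary because $x_d$ is an immersion.

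*Case 2: $a\bowtie b$ lie outside $C$, and $q_a(x(0))\ne q_b(x(0))$.* Use $b$ as representative. Apply Lemma 3 with $V$ supported near $x_a(0)$. Then $Y_h=0$ near $x(0)$, and $F_h(x(t))_a=V(x_a(t))$ has arbitrary jet.

*Case 3: $C$ is upstream-closed, $a\bowtie b$ lie in $C$, and $q_a(x(0))\ne q_b(x(0))$.* Use $b$ as representative, and work on the polydiagonal of the subnetwork $C$. This time let $H$ consist of $F_f(z)_a$ together with $F_f(z)_r$ for all representatives $r\in C$. Terms $g$ vary the latter entries arbitrarily, and Lemma 3 varies the first entry alone. There are more equations than unknowns, so Lemma 1 applies.

Distinct classes have distinct values at $t=0$. So excluding the three cases says exactly that $C$ is upstream-closed and $\bowtie$ is balanced.

For (a), view $(x,y)$ as a solution on the disjoint union of the two networks. Take a subinterval on which it is regular and $x_a=y_b$. Its pattern there is balanced, so its equalities persist on $I$ by invariance of the synchrony space. Balance gives the assertion about labels and inputs.

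For (b), the constant nodes on a regular subinterval form an upstream-closed subnetwork at equilibrium. They remain there by uniqueness of solutions. ∎

We will use three consequences without comment.

* Every solution is the lift of a synchrony-free solution on a quotient network.
* A moving node has nonzero velocity on an open dense set of times.
* Two distinct waveforms take different values on an open dense set of times.

A *probe* of $x$ is a tuple $A$ of one or two moving nodes, with distinct waveforms, such that $M_A=\prod_{a\in A}M_a$ has dimension at least two. Below, $A'$ is any tuple of nodes, repetitions allowed, with the same list of manifolds as $A$.

**Proposition 5.** *Generically, the following holds for all solutions $x,y$. If $A$ is a probe of $x$, and $x_A=y_{A'}\circ\eta$ for a diffeomorphism $\eta$ of time intervals, then $\eta'\equiv1$.*

*Proof.* Suppose not. Passing to quotients, assume that $x$ on $G$ and $y$ on $G'$ are each synchrony-free. After shrinking the interval and translating time, assume that $(x,y\circ\eta)$ is regular, $\eta(0)=0$ and $\eta'(0)\ne1$.

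Let $c$ be a moving node of $x$. At most one node $d$ of $G'$ has $y_d(0)=x_c(0)$. If there is one, regularity gives $x_c=y_d\circ\eta$, so
$$f(q_c(x(0)))=\eta'(0)\,f(q_d(y(0)))\ne0.$$
The two input data are therefore different.

Use Lemma 3, or a single term $g$ if there is no such $d$, and sum over $c$. We find that for small $t$ we can prescribe $F_h(x(t))$ arbitrarily on the moving nodes, keep it zero on the resting nodes, and keep $F_h=0$ near $y(0)$.

The first variation of $x$, with fixed initial point, solves
$$\dot\xi=DF_f(x(t))\xi+F_h(x(t)),\qquad \xi(0)=0.$$
Resting nodes have no moving inputs. Hence every germ $\xi$ that vanishes at $t=0$ and on the resting nodes occurs as such a variation, with $y$ unchanged.

Choose coordinates $(u^1,u^2,\dots)$ on $M_A$ with $u^1(x_A(t))=t$. For nearby $f$ and nearby initial points in $\mathbb PG\times\mathbb PG'$, express $u^2$ as a function of $u^1$ along each of the curves $x_A$ and $y_{A'}$. Let $H$ be the difference of the derivatives of orders $1,\dots,m$ of these two functions, each taken at its initial point. Then $H$ vanishes on all nearby counterexamples.

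The variation $\xi=p(t)\,\partial/\partial u^2$, with $p(0)=0$, changes $H$ by $(p'(0),\dots,p^{(m)}(0))$. So $DH$ is onto. Take $m>\dim\mathbb PG+\dim\mathbb PG'$ and apply Lemma 1. ∎

From now on $f$ satisfies Propositions 4 and 5, and solutions are defined on $\mathbb R$.

**Lemma 6.** *Given solutions $x,y$, a residual set of times $t_0$ has the following properties.*

(a) *Distinct waveforms of $x$ have distinct values at $t_0$, and moving nodes have nonzero velocity there.*

(b) *If $A$ is a probe of $x$ and $x_A(t_0)=y_{A'}(t')$, then $\tau_{t_0}x_A=\tau_{t'}y_{A'}$.*

(c) *If $a$ is moving and $x_a(t_0)=y_b(t')=y_{b'}(t')$, then $y_b\equiv y_{b'}$.*

*Proof.* Part (a) was noted above. For the rest, let $u,v$ be smooth curves in a manifold, with $\dot u\ne0$ on a dense set. We claim that for residually many $t_0$, each equality $u(t_0)=v(t')$ extends to $u=v\circ\eta$ near $t_0$, where $\eta$ is a local diffeomorphism with $\eta(t_0)=t'$.

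Near a time at which $\dot u\ne0$, choose a smooth function $\phi$ on the manifold with $\phi(u(t))=t$. If $u(t)=v(t')$ and $\dot v(t')=0$, then $t$ is a critical value of $\phi\circ v$. These values form a $\sigma$-compact null set, hence a meagre set. Discard them, together with the zeros of $\dot u$.

Cover $\{\dot v\ne0\}$ by the interiors of countably many compact intervals $I_j$ on which $v$ is an embedding. Discard the boundaries of the closed sets $u^{-1}(v(I_j))$. For any remaining $t_0$, with $t'$ interior to $I_j$, the map $\eta=(v|_{I_j})^{-1}\circ u$ proves the claim.

For (b), apply the claim to $u=x_A$ and $v=y_{A'}$, then use Propositions 5 and 4. For (c), apply it to $u=(x_a,x_a)$ and $v=(y_b,y_{b'})$, then use Proposition 4. ∎

### Adjoint solutions

An *adjoint solution* along $x$ is a covector field $\psi=(\psi_c)$ whose pairing with each solution of the variational equation is constant. In product charts,
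$$\dot\psi_d=-\sum_c\psi_c\,\frac{\partial (F_f)_c}{\partial z_d}.\tag{1}$$
Only $c=d$ and the nodes having $d$ as an input contribute to the sum.

Call a moving node $c$ *scalar* if $\dim M_c=1$ and all its moving inputs have waveform $x_c$. By Proposition 4, this depends only on the waveform up to time shift. It also implies that every moving node upstream of $c$ has waveform $x_c$.

Every other moving node $c$ has a probe $A_c$. Take $A_c=(c)$ if $\dim M_c\ge2$. Otherwise take $A_c=(c,d)$, where $d$ is a moving input with $x_d\ne x_c$.

**Lemma 7.** *Let $x$ be synchrony-free, and let $\psi$ be an adjoint solution on an interval $I$.*

(a) *Let $c$ be moving and not scalar, and let $t_0$ be interior to $I$ with $\psi_c(t_0)\ne0$. Suppose that $x_{A'}(t_j)\to x_{A_c}(t_0)$, with $t_j\in I$, forces $A'=A_c$ and $t_j\to t_0$. Then*
$$\int_I\psi\, F_h(x)\,dt>0$$
*for some $h$ consisting of one term supported arbitrarily near $x_{A_c}(t_0)$.*

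(b) *Let $c$ be scalar. Then $\dot x_c$ never vanishes, and every other node having $c$ as an input is moving and not scalar. If $\psi$ vanishes at those nodes, then $\psi_c\dot x_c$ is constant.*

*Proof.* (a) If $A_c=(c)$, use $g_\nu$, where $\nu$ is the label of $c$. If $A_c=(c,d)$, use $k_\ell$, where $\ell$ labels an edge from $d$ to $c$. Let this term be a nonnegative bump at $x_{A_c}(t_0)$ times a vector field on which $\psi_c(t_0)$ is positive. If its support is small, it acts along $x|_I$ only at node $c$ and only at times near $t_0$.

(b) The only possible moving input of $c$ is $c$ itself. So $x_c$ is a nonconstant solution of an autonomous one-dimensional equation, and $\dot x_c$ never vanishes. Any other node with input $c$ is moving by Proposition 4(b), and has a moving input with a different waveform. Under the last hypothesis, (1) for $\psi_c$ is the adjoint of the one-dimensional variational equation, which $\dot x_c$ solves. ∎

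### Time shifts

Let $W(c)$ be the set of waveforms of the nodes upstream of $c$. Iterating Proposition 4(a) gives
$$x_a=\tau_\vartheta x_b\quad\Longrightarrow\quad W(a)=\tau_\vartheta W(b).\tag{2}$$

Call a node *aperiodic* if its waveform has no nonzero period. If $x_c$ has period $T$, then $\tau_T$ permutes $W(c)$, so all upstream waveforms have period $|G|!\,T$. Here $|G|$ is the number of nodes. Hence every node downstream of an aperiodic node is aperiodic.

Let $N$ be either the set of moving nodes or the set of aperiodic nodes. In both cases $N$ is a union of components. A *source* of $N$ is a component in $N$ with no other node of $N$ upstream. For a periodic solution, the sources of the moving set are the pacemakers.

**Lemma 8.**

(a) *If two distinct sources of $N$ carry waveforms that are time shifts of each other, they are twins.*

(b) *Suppose no two distinct sources do so. If $a,b\in N$ and $x_a=\tau_\vartheta x_b$, then $\tau_{|G|!\vartheta}x_c=x_c$ for some $c\in N$.*

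*Proof.* (a) Let $U$ consist of all nodes upstream of either of the two sources $S,S'$. Declare two nodes of $U$ equivalent if their waveforms are time shifts of each other, and leave the other nodes as singletons. This relation is balanced by Proposition 4(a). The set $S\cup S'=U\cap N$ is a union of classes, and some class meets both sources. Neither source is upstream of the other.

(b) Choose a node $a'$ in a source $S$ upstream of $a$. By (2), $x_{a'}=\tau_\vartheta x_{b'}$ for some $b'\in N$. Choose $b''$ in a source $S'$ upstream of $b'$. By (2) again, $x_{a''}=\tau_\vartheta x_{b''}$ for some $a''\in N$ upstream of $a'$.

Then $a''\in S$, so $S=S'$ by hypothesis. Thus $W(a'')=W(b'')$, and $\tau_\vartheta$ permutes this set. Take $c=a''$. ∎

## 5. Equilibria: proof of Theorem A(1)

Every equilibrium on $G$ has the form $\mathbb P\pi(z)$, where $z$ is an equilibrium with pairwise distinct coordinates on a quotient $B$. Let $H(f,z)=F_f(z)$ on $B$, in a chart. Terms $g$ make $DH$ onto at such points. By Lemma 1, generically $D_zH$ is invertible at all of them.

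Let $R(f,z)=\prod_{i,j}(\lambda_i+\lambda_j)$, where the $\lambda_i$ are the eigenvalues of the Jacobian of $F_f$ on $G$ at $\mathbb P\pi(z)$. This is a polynomial in the entries of the Jacobian. It vanishes at nonhyperbolic equilibria.

Let $h$ be given by $g(u)=-(u-z_w)$ in a chart near each $z_w$. Adding $sh$ preserves the equilibrium and replaces every $\lambda_i$ by $\lambda_i-s$. So $R(f+sh,z)$ is a nonzero polynomial in $s$. Lemma 2 completes the proof. ∎

## 6. Periodic orbits

### 6.1 Reduction to waves

A *wave* is a nonconstant synchrony-free solution $y$ on a network $B$, together with $\theta>0$ and a permutation $\sigma$ of the nodes, such that:

* (W1) $y_{\sigma w}=\tau_\theta y_w$ for all $w$;
* (W2) if $y_v=\tau_\vartheta y_w$ for moving nodes $v,w$, then $\vartheta\in\theta\mathbb Z$.

Note that $\sigma$ fixes the resting nodes.

**Lemma 9.** *Let $x$ be a nonconstant $T$-periodic solution on $G$. Suppose no two distinct pacemakers carry waveforms that are time shifts of each other. Then there are a wave $(B,y,\theta,\sigma)$, an integer $m$ with $T=m\theta$, and a fibration $\pi:G\to B$, such that $x=\mathbb P\pi\circ y$. Every node of $B$ has the form $\sigma^j\pi(c)$.*

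*Proof.* Each moving node $c$ has minimal period $T/m_c$ for an integer $m_c$. Put $m=|G|!\prod_cm_c$ and $\theta=T/m$. By Lemma 8(b), all time shifts between moving nodes lie in $\theta\mathbb Z$.

Consider the solution $(\tau_{j\theta}x)_{0\le j<m}$ on $m$ disjoint copies of $G$. Let $B$ be the quotient by its synchrony relation, and let $y$ be the induced solution. The nodes of $B$ correspond to the distinct waveforms $\tau_{j\theta}x_c$. The shift $\tau_\theta$ permutes these, which defines $\sigma$. Let $\pi$ be the quotient map restricted to the copy $j=0$. ∎

For each $B$, fix a countable atlas of $\mathbb PB$, and call the rational level sets of its coordinate functions *sections*. After a time translation, any wave crosses some section $\Sigma$ transversally at $t=0$.

Put $\hat\sigma(z)_w=z_{\sigma w}$. In a product chart near $y(\theta)=\hat\sigma y(0)$, define
$$H(f,z,\vartheta)=\Phi^f_\vartheta(z)-\hat\sigma(z),\qquad (z,\vartheta)\in\Sigma\times\mathbb R.\tag{3}$$

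**Proposition 10.** *Generically, $D_{(z,\vartheta)}H(f,y(0),\theta)$ is invertible for every wave with at most two $\sigma$-orbits of scalar nodes and every section that it crosses transversally at time $0$.*

*Proof.* By Lemma 1, it suffices to show that the full derivative $DH$ is onto at such a point. Let a covector annihilate its image, and let $\psi$ be the adjoint solution on $[0,\theta]$ with this covector as terminal value.

Differentiation in $\vartheta$ gives $\psi\dot y\equiv0$. Differentiation in $z$ gives $\psi(0)=\psi(\theta)D\hat\sigma$ on $T\Sigma$. Both sides also annihilate $\dot y(0)$, so
$$\psi_{\sigma w}(0)=\psi_w(\theta)\quad\text{for all }w.\tag{4}$$
Variation of constants gives
$$\int_0^\theta\psi\,F_h(y)\,dt=0\quad\text{for all }h\in\mathcal F_0.\tag{5}$$
We show that $\psi=0$.

*Moving nonscalar nodes.* Let $w$ be such a node, and take $t_0\in(0,\theta)$ as in Lemma 6 for the pair $(y,y)$. Suppose $y_{A'}(t')=y_{A_w}(t_0)$ with $t'\in[0,\theta]$. Lemma 6(b) and (W2) give $t'=t_0$. Then $A'=A_w$, because $y$ is synchrony-free.

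By compactness of $[0,\theta]$, the condition on sequences in Lemma 7(a) holds. So (5) forces $\psi_w(t_0)=0$. Such times are dense, hence $\psi_w\equiv0$.

*Scalar nodes.* By Lemma 7(b), $a_w=\psi_w\dot y_w$ is constant for each scalar $w$. By (4), $a_{\sigma w}=a_w$. Since $\psi\dot y=0$, we have $\sum_wa_w=0$. If there is just one orbit of scalar nodes, all $a_w$ therefore vanish.

Suppose there are two orbits $\Omega_1,\Omega_2$. Each scalar node is a nonconstant periodic solution of an autonomous one-dimensional equation. So its manifold is a circle, which it traverses monotonically. Its inputs are loops and resting nodes, so its input datum is a function $\hat q_i(u)$ of its own state $u$. By Proposition 4(a), this function is the same for all nodes in $\Omega_i$.

We have $\hat q_1\ne\hat q_2$. Otherwise nodes of the two orbits would solve the same equation on the same circle and be time shifts of each other. Then (W2) would put them in one orbit.

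Choose a point $p$ on the first circle that is not the state of a resting node. Let $V$ be a nonzero bump vector field supported near $p$ and pointing in the direction of motion of $\Omega_1$. If the circles differ, take $g=V$. If they coincide, then $\hat q_i(p)$ determines $\hat q_i$, since the inputs at $p$ are exactly the loops. So $\hat q_1(p)\ne\hat q_2(p)$, and we apply Lemma 3.

In either case we obtain $h$ with $F_h(y)_w=V(y_w)$ on $\Omega_1$ and $F_h(y)_w=0$ on $\Omega_2$ and on the resting nodes. For $w\in\Omega_1$, equation (5) becomes
$$a_w\int_0^{|\Omega_1|\theta}\frac{V(y_w)}{\dot y_w}\,dt=0.$$
The integral is positive. So $a_w=0$ on $\Omega_1$, and hence on $\Omega_2$. Thus $\psi$ vanishes at all scalar nodes.

*Resting nodes.* These form an upstream-closed subnetwork $C$ at an equilibrium, which is hyperbolic by Theorem A(1). Now $\psi_C$ solves the adjoint equation of that equilibrium, and $\psi_C(0)=\psi_C(\theta)$ by (4). Hence $\psi_C=0$. ∎

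### 6.2 Several pacemakers

The monodromy of a periodic orbit is block triangular with respect to the components. For each pacemaker $S$, the vector $\dot x_S$ is a nonzero periodic solution of the corresponding diagonal block of the variational equation. An orbit with two pacemakers therefore has the multiplier $1$ at least twice, and is not hyperbolic. This holds for every $f$, and proves one direction of Theorem A(2).

*Proof of Theorem A(3).* Let $S_1\ne S_2$ be pacemakers. Restrict to the subnetwork of nodes upstream of either of them. Its moving set is $S_1\cup S_2$. By Lemma 8(a), it suffices to show that $S_1$ and $S_2$ carry waveforms that are time shifts of each other.

Suppose not, and form the wave of Lemma 9. Its moving nodes split into two disjoint $\sigma$-invariant sets $O_i=\bigcup_j\sigma^j\pi(S_i)$, with no edges between them. If $O_i$ contains a scalar node, then $S_i$ carries a single waveform, so $O_i$ is a single $\sigma$-orbit. Thus Proposition 10 applies.

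Shifting time independently on $O_1$ and $O_2$ gives solutions that still satisfy (W1). So the two independent vectors $\dot y_{O_1}(0)$ and $\dot y_{O_2}(0)$, extended by zero, lie in the kernel of $D\Phi^f_\theta-D\hat\sigma$. A nonzero combination of them is tangent to $\Sigma$. This contradicts Proposition 10. ∎

### 6.3 Stabilisation by phase consensus

We need a standard fact. Suppose a set $O$ of nodes contains a node from which every node of $O$ can be reached within $O$. Define
$$(La)_c=\sum_{d\in O}n(c,d)(a_d-a_c),\qquad a\in\mathbb R^O.\tag{6}$$
Then $L\mathbf 1=0$, and all eigenvalues of $L$ on $\mathbb R^O/\mathbb R\mathbf 1$ have negative real part. Indeed, $e^L$ is a stochastic matrix with a positive column, so it strictly contracts the seminorm $\max a-\min a$.

Let $x$ be a $T$-periodic solution with one pacemaker, and let $O$ be its moving set. Then $O$ has the property above. Put
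$$E(t)=\bigoplus_{c\in O}T_{x_c(t)}M_c.$$
The resting set is upstream-closed, so the variational equation preserves $E$. Let $(B,y,\theta,\sigma)$ and $\pi$ be as in Lemma 9.

**Proposition 11.** *There is a pairwise $h$ such that $F_h$ vanishes along $y$ and $x$, and the monodromy of $F_{f+sh}$ along $x$, acting on $E(0)/\mathbb R\dot x(0)$, tends to zero as $s\to+\infty$.*

In particular, for generic $f$, every periodic orbit on a strongly connected network can be made attracting by a pairwise perturbation that vanishes on it.

*Proof.* **Construction.** Take $t_0\in(0,\theta)$ as in Lemma 6 for $(y,y)$. For the moving nodes $w$ of $B$, choose disjoint charts around the points $y_w(t_0)$, avoiding the resting states. Choose their coordinates $(\phi,\zeta)\in\mathbb R\times\mathbb R^{\dim M_w-1}$ so that
$$y_w(t)=(t,0)\qquad\text{for }t\in J,$$
where $J\subset(0,\theta)$ is a compact interval with $t_0$ in its interior.

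Let $\rho\ge0$ be a bump function supported in the interior of $J$, with $\rho(t_0)=1$. Let $\chi\ge0$ be compactly supported in the union of the charts, with $\chi(\phi,0)=\rho(\phi)$ in each chart. If the supports are small enough, the following holds:

$(*)$ At each $t\in[0,\theta]\setminus\operatorname{int}J$, at most one node of $B$ has its state in $\operatorname{supp}\chi$, and any such node has dimension one.

To see this, let the support shrink to the points $y_w(t_0)$. If $(*)$ kept failing, compactness would give $t'\in[0,\theta]\setminus\operatorname{int}J$ satisfying one of:

* $y_v(t')=y_w(t_0)$, with $w$ moving and $\dim M_w\ge2$;
* $(y_v,y_{v'})(t')=(y_w,y_{w'})(t_0)$, with $v\ne v'$ and $w,w'$ moving.

In the first case, and in the second when $w\ne w'$, Lemma 6(b) and (W2) give $t'-t_0\in\theta\mathbb Z$. This is impossible. In the second case with $w=w'$, Lemma 6(c) gives $y_v\equiv y_{v'}$, which is also impossible. This proves $(*)$.

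Define $h$ by
$$g(u)=-\chi(u)^2\,\zeta\cdot\partial_\zeta,\qquad k(u,u')=\chi(u)\chi(u')\big(\phi(u')-\phi(u)\big)\,\partial_\phi .$$

For $t\in J$, every moving node has $\phi=t$ and $\zeta=0$, so $F_h(y(t))=0$. At other times in $[0,\theta]$, statement $(*)$ shows that the only possible terms are $g$ on a one-dimensional node and $k(u,u)$. Both are zero. Since $y(t+\theta)$ is a permutation of the coordinates of $y(t)$, the same reasoning applies at all times. So $F_h$ vanishes along $y$, and hence along $x$.

On $E$, the variational equation of $F_{f+sh}$ along $x$ has the form
$$\dot\xi=(A(t)+sK(t))\xi,\qquad K(t)=DF_h(x(t)),\tag{7}$$
with $A$ independent of $s$. It has the solution $\dot x$ for every $s$. Divide $[0,T]$ into the windows $J+j\theta$, $0\le j<m$, and the remaining gaps.

**Windows.** Use the coordinates $(\phi,\zeta)$ and write $\xi_c=(a_c,b_c)$. Then
$$K(t)=\rho(t-j\theta)^2K_0,\qquad K_0(a,b)=(La,-b),$$
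with $L$ as in (6). In these coordinates $\dot x$ is the constant vector $(\mathbf 1,0)$. So both $A(t)$ and $K_0$ annihilate it, and (7) descends to the quotient by this vector.

On the quotient, all eigenvalues of $K_0$ have negative real part. Choose an inner product there with $\langle K_0\xi,\xi\rangle\le-\kappa|\xi|^2$, where $\kappa>0$. The propagator across the window then has norm at most
$$\exp\Big(\int\|A\|\,dt-s\kappa\int\rho^2\,dt\Big),$$
which tends to zero as $s\to+\infty$.

**Gaps.** Choose a frame along each $y_w$, and use it for all nodes of $\pi^{-1}(w)$. By $(*)$,
$$(K(t)\xi)_c=\chi(x_c(t))^2\sum_{d:\ \pi d=\pi c}n(c,d)\,(\xi_d-\xi_c),$$
where the prefactor is nonzero only at one-dimensional nodes.

For small $\varepsilon>0$, the map $I+\varepsilon K(t)$ replaces each $\xi_c$ by a convex combination of coordinates. So it does not increase the norm $\|\xi\|=\max_c|\xi_c|$. For $s\ge0$, the upper right derivative of $\|\xi\|$ along (7) is therefore at most $\|A\|\,\|\xi\|$. The propagators across the gaps are thus bounded independently of $s\ge0$, on $E$ and hence on $E/\mathbb R\dot x$.

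Composing the finitely many propagators proves the proposition. ∎

### 6.4 End of the proof of Theorem A(2)

Let $x$ have one pacemaker. Any scalar node has the same waveform as every node of that pacemaker. So the wave of Lemma 9 has at most one $\sigma$-orbit of scalar nodes, and Proposition 10 applies to it.

Fix the data $(G,O,B,\pi,\sigma,m,\Sigma)$. Let $\mathcal Z\subset\mathcal F\times\Sigma\times\mathbb R$ consist of the triples $(f,y(0),\theta)$ arising from nonhyperbolic one-pacemaker orbits with these data. We verify the hypotheses of Lemma 2, with $H$ as in (3).

Let $p(\lambda)$ be the characteristic polynomial of the $O\times O$ block of $D\Phi^f_{m\vartheta}(\mathbb P\pi z)$, computed in a product chart around $x(0)$. Let $\mu_i$ be the roots of $(p(\lambda)-p(1))/(\lambda-1)$, and put
$$R(f,z,\vartheta)=\prod_{i,j}(1-\mu_i\mu_j).$$
This is a polynomial in the entries of the block, so it is smooth.

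At a point of $\mathcal Z$, the $\mu_i$ are the multipliers on $E(0)/\mathbb R\dot x(0)$. The resting block is hyperbolic by Theorem A(1), so some $\mu_i$ has modulus one. Its conjugate is also a root, hence $R=0$.

Take $h$ from Proposition 11. Then $H(f+sh,y(0),\theta)=0$ for all $s$. Equation (7) is linear with coefficients affine in $s$, so its monodromy is an entire function of $s$. Hence so is $R(f+sh,y(0),\theta)$.

By Proposition 11, this function tends to $1$ as $s\to+\infty$. It therefore vanishes to finite order at $s=0$. Lemma 2 shows that the projection of $\mathcal Z$ is thin. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

### 7.1 Networks without twins

Let $G$ have no twins. By Theorem A, generically all critical elements are hyperbolic. It remains to prove transversality.

Let $x$ be a solution in $W^u(\alpha)\cap W^s(\beta)$. Apply Lemma 8 with $N$ the aperiodic set. Since there are no twins,
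$$a\text{ aperiodic and }x_a=\tau_\vartheta x_b\quad\Longrightarrow\quad\vartheta=0.\tag{8}$$

By Proposition 4, $\Delta(x(0))$ is the phase space of the quotient by the synchrony relation of $x$. It is closed and invariant, so it contains $\alpha$ and $\beta$, which are hyperbolic in it. We pass to this quotient. It now suffices to show that generically, on any network, every synchrony-free connection between hyperbolic critical elements that satisfies (8) is transverse.

Local stable and unstable manifolds vary smoothly with $f$. Use second countability, and flow the local manifolds for integer times. This gives countably many smooth families of embeddings $u(f,\cdot)$ and $v(f,\cdot)$ whose images are open pieces of, and together cover, all unstable and stable manifolds of hyperbolic critical elements.

Fix two such families. In a chart put
$$H(f,e,e')=u(f,e)-v(f,e').$$
An intersection is transverse exactly when $D_{(e,e')}H$ is onto. By Lemma 1, it suffices to show that the full derivative $DH$ is onto at each connection $x$ of the stated kind.

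Let a covector at $x(0)$ annihilate the image of $DH$, and extend it to an adjoint solution $\psi$. Then $\psi$ annihilates $TW^u(\alpha)$ and $TW^s(\beta)$. The linearised flow expands the normal bundle of $W^s(\beta)$ exponentially in forward time, and that of $W^u(\alpha)$ in backward time. Hence
$$\psi(t)\to0\quad\text{as }t\to\pm\infty.\tag{9}$$

If $F_h$ vanishes near $\alpha\cup\beta$, adding $sh$ does not move the sufficiently small local invariant manifolds. Variation of constants then gives
$$0=\psi(0)\,\partial_hH=\int_{-\infty}^{\infty}\psi\,F_h(x)\,dt.\tag{10}$$
We show that $\psi=0$.

*Aperiodic nonscalar nodes.* Let $c$ be such a node. Choose $t_0$ as in Lemma 6, simultaneously for $y=x$ and for solutions $y$ on $\alpha$ and on $\beta$.

Since $c$ is aperiodic, Lemma 6(b) shows that $x_{A_c}(t_0)\ne z_{A'}$ for all $z\in\alpha\cup\beta$ and all $A'$. This has two consequences. Terms supported close enough to $x_{A_c}(t_0)$ give $F_h=0$ near $\alpha\cup\beta$. And any sequence $t_j$ with $x_{A'}(t_j)\to x_{A_c}(t_0)$ is bounded.

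At a limit point $t'$ of such a sequence, Lemma 6(b) and (8) give $t'=t_0$. Then $A'=A_c$, since $x$ is synchrony-free. So Lemma 7(a) and (10) give $\psi_c(t_0)=0$. By density of these times, $\psi_c\equiv0$.

*Aperiodic scalar nodes.* Let $c$ be such a node. Every other node with input $c$ is aperiodic and nonscalar. By Lemma 7(b), $\psi_c\dot x_c$ is constant. Since $\dot x$ is bounded, this constant is zero by (9). Hence $\psi_c\equiv0$.

*The remaining nodes.* These form an upstream-closed subnetwork $U$ on which each waveform is periodic or constant. By simultaneous approximation of the periods, $x_U(t_j)\to x_U(0)$ for some sequence $t_j\to+\infty$. So $x_U(0)$ lies in the projection of $\beta$, and $x_U$ as a whole is periodic or constant.

Since $\psi$ vanishes outside $U$, equation (1) for $\psi_U$ is a linear equation with periodic coefficients. By Floquet theory, a solution of such an equation that tends to zero in both time directions is zero. Thus $\psi=0$, and $DH$ is onto. ∎

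### 7.2 Networks with twins

Let $S_1,S_2$ be twins whose nodes have dimension at least two. Let $\pi:G\to B$ be the quotient by a balanced relation as in the definition of twins. The set $O=\pi(S_1\cup S_2)$ is strongly connected, being the union of two strongly connected sets with a common node.

Let $C$ consist of the nodes upstream of $S_1\cup S_2$ and outside it. Since neither twin is upstream of the other, $C$ is upstream-closed. Hence $\pi(C)$ is upstream-closed in $B$. It is disjoint from $O$, because $S_1\cup S_2$ is a union of classes.

Choose disjoint coordinate balls, one in $M_w$ for each node $w$ of $B$.

* For $w\notin O$, let $g$ have a hyperbolic sink at the centre of the ball.
* For $w\in O$, embed in the ball a tube with coordinates $(\phi,\zeta)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R^{\dim M_w-1}$. Let $g=\partial_\phi-\zeta\cdot\partial_\zeta$ near its core $\zeta=0$.

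Let $\chi$ be compactly supported in the tubes and equal to $1$ near the cores. Put
$$k(u,u')=\chi(u)\chi(u')\sin\big(\phi(u')-\phi(u)\big)\,\partial_\phi .$$

On $B$ there is a periodic solution with $y_w=(t,0)$ for $w\in O$ and every other node at its sink. Its variational equation is the direct sum of the operator $L$ in (6), of $-I$ in the $\zeta$ directions, and of the linearisations at the sinks. The orbit is therefore hyperbolic on $B$, and persists for all $f$ in a neighbourhood in $\mathcal F$.

On the continued orbit the nodes of $O$ still move. Its projection to the subnetwork $\pi(C)$ is a periodic solution in the basin of a sink, hence constant. So its lift to $G$ has both $S_1$ and $S_2$ as pacemakers. By §6.2, it is not hyperbolic. ∎
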